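\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sT}{\mathbb{T}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\low}{low}

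\begin{document}
\title{Quantum Cluster Variables via Quasi-commutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Qin writes the quantum cluster monomials of a skew-symmetric
acyclic quantum cluster algebra as generating series of Serre polynomials of
quiver Grassmannians. We give a short proof, for arbitrary coefficients. Its
only geometric computation concerns direct sums. The exchange relation follows
from that computation: quasi-commutation reduces it to one homogeneous
component, in which every Grassmannian is a point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The generators of a cluster algebra \cite{FZ}, and those of its quantum
deformation \cite{BZ}, are produced by a recursion, the exchange relation. For
an acyclic quiver the commutative recursion is solved by the CC-formula, whose
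coefficients are Euler characteristics of quiver Grassmannians \cite{CC,CK}. Qin
\cite{Qin} solved the quantum recursion by refining Euler characteristics to
Serre polynomials.

The hard step is to show that the proposed formula obeys the exchange relation.
In \cite{Qin} this is done over finite fields, with Green's theorem on Hall
numbers and a case by case comparison of Euler forms. Specialization maps and
Katz's theorem then lead back to $\C$, and quantum $F$-polynomials lead from
acyclic coefficients to arbitrary ones. We show that all of this can be avoided,
because the exchange relation is forced by the much easier fact that the
variables of a cluster quasi-commute.

\subsection{Contents}

\subsubsection*{The main theorem: Qin's refined CC-formula}

Let $\tQ$ be an ice quiver with acyclic principal part $Q$, whose matrix $\tB$
belongs to a unitally compatible pair $(\Lambda,\tB)$. A rigid object $M$ of the
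associated cluster category has an index $g_M$ and, if it is coefficient-free,
determines a $\C Q$-module $FM$, of dimension vector $d_M$. Put
\[
X_M=\sum_e E(\Gr_e FM)\,q^{-\frac12\langle e,d_M-e\rangle}X^{g_M+\tB e},
\]
where $E$ is the Serre polynomial. Theorem~\ref{thm:main} says that these
elements are exactly the quantum cluster monomials. The statement is the main
theorem of \cite{Qin} in its full generality; our contribution is the proof.

\subsubsection*{The ingredients of the proof}

Suppose that a mutation replaces $L$ by $M$, and let $N$ be the sum of the
objects that stay in place.
\begin{itemize}
\item If a direct sum is rigid, its Grassmannians are stratified by vector
bundles. So the elements attached to its summands quasi-commute.
\item Give $X^h$ the degree $g_N^T\Lambda h$. The lowest component of $X_N$ is
then the single monomial $X^{g_N}$. Consequently, a nonzero $Z$ with
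$X_NZ=q^wZX_N$ must begin in degree~$w$.
\item Take for $Z$ the difference of the two sides of the exchange relation. Its
component of degree $w$ involves only the submodules $U$ with $\Hom(U,FN)=0$.
There is one in $FL$ and there are two in $FM$, and they account for the two
terms of the relation. So this component vanishes, and $Z=0$.
\end{itemize}
We work over $\C$ throughout and treat all coefficients and all mutations
alike. From the literature we take the structural properties of cluster
categories listed in Section~\ref{sec:category}; none of them mentions
Grassmannians or cluster characters. We use no result of \cite{Qin}, and neither
the commutative CC-formula nor the Laurent phenomenon. The second step breaks
down at $q=1$, so the quantization is what makes the proof short.

\subsubsection*{By-products}

We also recover the formula for quantum $F$-polynomials, the vanishing of odd
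cohomology for Grassmannians of rigid modules, and positivity in an acyclic
seed. The existence of counting polynomials, a further by-product in \cite{Qin},
is not needed here and we do not reprove it; see also \cite{CEFR}.

\subsubsection*{Earlier work}

Rupel \cite{Rupel} extended the Hall number argument to valued quivers. The
exchange relation has since been obtained from more general multiplication
formulas, proved with derived Hall algebras \cite{CDZ}, with motivic classes
\cite{XXY}, or with mixed complexes \cite{SXX}; the introduction of \cite{FuZh}
reviews the Hall algebra literature. In the commutative case, \cite{CEFR} gives a
direct geometric proof by describing the Grassmannians of a non-split extension.
Each of these arguments evaluates the entire product $X_LX_M$. Another route,
valid beyond acyclic quivers, goes through Donaldson--Thomas theory
\cite{Nagao,Efimov,Davison}.

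Several of our steps are known. Lemmas~\ref{lem:Lambda} and~\ref{lem:Euler} and
Proposition~\ref{prop:mult} have counterparts in \cite{Qin} and are proved again
below. The stratification comes from \cite[Lemma 3.8]{CC}. Studying a centralizer
through leading terms is an old device, see for example \cite{Amitsur}. Our
grading is the one that underlies the tropical invariant of Cao \cite{Cao}, who
shows that log-canonical cluster variables lie in a common cluster. Taking the
lowest component amounts to restricting an $F$-polynomial to a face of its Newton
polytope, an operation studied by Fei \cite{Fei}. The new point, as far as we
know, is that the exchange relation for the $X_M$ needs to be checked on this
face only.

\section{Preliminaries}

\subsection{Quantum cluster algebras}

Fix a quiver $\tQ$ with vertices $1,\dots,m$ and no loops or $2$-cycles. The
vertices $j>n$ are frozen. We assume that the full subquiver $Q$ on $1,\dots,n$
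is acyclic; cycles through frozen vertices are allowed. Let $\tB$ be the
$m\times n$ matrix with entries $b_{ij}=\#\{i\to j\}-\#\{j\to i\}$, and let
$\Lambda$ be a skew-symmetric integer matrix with
$\Lambda\tB=-\binom{I_n}{0}$. In particular $\tB$ is injective. Write
$v=q^{1/2}$ and $\lambda(g,h)=g^T\Lambda h$. The quantum torus $\cT$ is the domain
with $\Z[v^{\pm1}]$-basis $X^g$, $g\in\Z^m$, and product
$X^gX^h=v^{\lambda(g,h)}X^{g+h}$.

Let $\ve_1,\dots,\ve_m$ be the standard basis of $\Z^m$. Following \cite{BZ},
each vertex $t$ of the $n$-regular tree $\sT_n$ carries matrices $\Lambda(t)$ and
$\tB(t)=(b_{ij}(t))$, and nonzero elements $X(t)(a)$, $a\in\Z^m$, of the skew
field of fractions of $\cT$. They satisfy
\begin{equation}\label{eq:seed}
\Lambda(t)\tB(t)=-\tbinom{I_n}{0},\qquad
X(t)(a)\,X(t)(b)=v^{a^T\Lambda(t)b}X(t)(a+b).
\end{equation}
At the root $t_0$ these data are $\Lambda$, $\tB$ and $X^a$. Put
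$X_i(t)=X(t)(\ve_i)$. Let $t$ and $t'$ be joined by an edge labeled $k$, and set
$\beta_\pm=\sum_i\max(0,\pm b_{ik}(t))\ve_i$. Then $b_{ik}(t')=-b_{ik}(t)$, we have
$X_i(t')=X_i(t)$ for $i\ne k$, and
\begin{equation}\label{eq:exchange}
X_k(t)X_k(t')=v^{\ve_k^T\Lambda(t)\beta_-}X(t)(\beta_-)
+v^{\ve_k^T\Lambda(t)\beta_+}X(t)(\beta_+).
\end{equation}
For either sign, $\Lambda(t')$ is the matrix of the form $\Lambda(t)$ in the
basis obtained by replacing $\ve_k$ with $\beta_\pm-\ve_k$. The \emph{quantum
cluster monomials} are the $X(t)(a)$ with $a\in\N^n\times\{0\}$.

We use right $\C Q$-modules, so that $\dim\Ext^1(S_j,S_i)=\#\{i\to j\}$. Their
classes are identified with dimension vectors in $\Z^n$, and $\langle\ ,\ \rangle$
is the Euler form. For $g\in\Z^m$ and $e\in\Z^n$ put
$g\cdot e=\sum_{i\le n}g_ie_i$. The equation $\Lambda\tB=-\binom{I_n}{0}$ gives
\begin{equation}\label{eq:forms}
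\lambda(g,\tB e)=-g\cdot e,\qquad
\lambda(\tB a,\tB b)=\langle a,b\rangle-\langle b,a\rangle .
\end{equation}

\subsection{Cluster categories}\label{sec:category}

Choose a generic (non-degenerate) potential on $\tQ$. Let $\Gamma$ be its
complete Ginzburg algebra and $\cC=\per\Gamma/\cD_{fd}\Gamma$ the cluster category
\cite{Amiot,KY}. Let $T=T_1\oplus\dots\oplus T_m$ be the image of $\Gamma$. The
quotient of $J=\End_\cC(T)=H^0\Gamma$ by the frozen idempotents is $\C Q$.

Denote by $\pr T$ the category of cones of morphisms $T^1\to T^0$ in $\add T$.
Such a cone $M$ has the index $g_M=\ind_TM=[T^0]-[T^1]\in\Z^m$. The quotient
functor identifies $\pr T$ with the category $\cF$ of cones of morphisms in
$\add\Gamma$, and $g_M$ is the class of the lift of $M$ in
$K_0(\per\Gamma)=\Z^m$. The class $\phi(e)$ there of a $\C Q$-module of dimension
vector $e$ is $-\tB e$; see \cite{KY,Pl1}.

Put $F=\Hom_\cC(T,\Sigma\,?)$. Plamondon's category $\cD$ consists of the objects
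$M$ such that $M$ and $\Sigma M$ lie in $\pr T$ and $FM$ is finite dimensional.
Let $\cU\subset\cD$ be defined by $\Ext^1_\cC(T_j,M)=0$ for all $j>n$. For
$M\in\cU$, the space $FM$ is a $\C Q$-module, whose dimension vector we call
$d_M$. An object of $\cU$ is \emph{coefficient-free} if it has no summand $T_j$
with $j>n$.

Mutating $T$ yields objects $T(t)=\bigoplus_iT_i(t)$ for $t\in\sT_n$. We write
$T(t)^a=\bigoplus_iT_i(t)^{a_i}$ for $a\in\N^m$. We shall use the following four
facts.

\begin{enumerate}
\item[(C1)] \emph{Exchange triangles} (\cite[Section 4]{KY},
\cite[Section 2]{Pl1}). The object $T(t)$ is rigid and lies in $\cD$. The
$T_i(t)$ are indecomposable and pairwise non-isomorphic, and $T_j(t)=T_j$ for
$j>n$; hence $T(t)\in\cU$. Along an edge labeled $k$ only the $k$-th summand
changes, and there are non-split triangles
\begin{align*}
&T_k(t)\to T(t)^{\beta_-}\to T_k(t')\to\Sigma T_k(t),\\
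&T_k(t')\to T(t)^{\beta_+}\to T_k(t)\to\Sigma T_k(t').
\end{align*}
One of the two lifts to $\cF$, so the index is additive on it.

\item[(C2)] \emph{Index of a cone} (\cite[Proposition 2.2]{Palu},
\cite[Section 3.1]{Pl1}). Let $M'\to M\to M''\to\Sigma M'$ be a triangle with
$M'\in\cU$ and $M,M''\in\pr T$. If $K=\ker(FM'\to FM)$ has class $\kappa$, then
$g_M=g_{M'}+g_{M''}+\tB\kappa$.\footnote{To check the sign, lift $M\to M''$ to
$\cF$ and let $Y$ be its cocone in $\per\Gamma$. Then $H^1Y=K$ and $H^iY=0$ for
$i>1$. By the $3$-Calabi--Yau property, $\tau_{\le0}Y$ has no nonzero maps to dg
modules with homology in degrees $\le-2$. It therefore lies in $\cF$
\cite[Section 2]{Pl1}, and it lifts $M'$. Thus
$g_M-g_{M''}=[Y]=g_{M'}-\phi(\kappa)$.}

\item[(C3)] \emph{Modules and indices} (\cite[Sections 2 and 3.1]{Pl1},
\cite[Section 3.1]{Pl2}). The category $\cD$ is Krull--Schmidt, and $F$ induces a
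fully faithful functor from $\cD/(\add T)$ to $J$-modules. Rigid objects of $\cD$
with the same index are isomorphic.

\item[(C4)] \emph{Connectedness} (\cite[Sections 3 and 5]{BMRRT}, see also
\cite{Hubery}). Each object of the cluster category $\cC_Q$ of $Q$ has the form
$V\oplus\bigoplus_i\Sigma(e_i\C Q)^{p_i}$ for a unique module $V$ and a unique
$p\in\N^n$. It is rigid if and only if $V$ is rigid and $Ve_i=0$ whenever
$p_i>0$. Call a basic rigid object with $n$ indecomposable summands
\emph{cluster-tilting}. Every rigid object lies in the additive closure of a
cluster-tilting object. Each indecomposable summand of a cluster-tilting object
has exactly one replacement not isomorphic to it, and such replacements connect
all cluster-tilting objects.
\end{enumerate}

\subsection{Serre polynomials}

The Serre polynomial $E(Y)\in\Z[v]$ of a complex variety $Y$ is its
Hodge--Deligne polynomial with both variables set equal to $v$; see the appendix
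of \cite{HRV}. For the main theorem we need only the following.
\begin{enumerate}
\item[(S)] $E$ is additive over finite partitions into locally closed
subvarieties, multiplicative on products, and satisfies
$E(\mathbb A^r)=v^{2r}$ for $r\ge0$.
\end{enumerate}
It follows that a vector bundle of rank $r$ over $Y$ has Serre polynomial
$v^{2r}E(Y)$. In Section~\ref{sec:byproducts} we also use that
$E(Y)=\sum_i\dim H^i(Y,\C)(-v)^i$ when $Y$ is smooth and projective.

\section{Main results}

\subsection{Quantum cluster monomials}

Let $\Gr_eV$ be the variety of submodules of class $e$ of a module $V$.

\begin{Def}[Refined CC-formula, \cite{Qin}]
For a rigid object $M$ of $\cU$, set
\begin{equation}\label{eq:XM}
X_M=\sum_eE(\Gr_eFM)\,v^{-\langle e,d_M-e\rangle}X^{g_M+\tB e}\ \in\cT .
\end{equation}
\end{Def}

The exponent of $X$ is $\ind_TM-\phi(e)$, so this is Qin's formula. We allow
frozen summands because they occur in the exchange triangles.

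\begin{Thm}[Main theorem]\label{thm:main}
We have $X_{T_i(t)}=X_i(t)$ for all $t\in\sT_n$ and all $i$. The assignment
$M\mapsto X_M$ is a bijection between the coefficient-free rigid objects of
$\cD$, taken up to isomorphism, and the quantum cluster monomials.
\end{Thm}

\begin{Cor}[Quantum $F$-polynomials]\label{cor:F}
Let $M=T_i(t)$ with $i\le n$. The quantum $F$-polynomial of $X_i(t)$, in the
sense of \cite{Tran}, is $\sum_eE(\Gr_eFM)\,v^{\langle e,e\rangle}y^e$.
\end{Cor}

\begin{Cor}[Cohomology and positivity]\label{cor:even}
If $V$ is a rigid $\C Q$-module, then $\Gr_eV$ has no odd cohomology. The
quantum cluster monomials have coefficients in $\N[v^{\pm1}]$ in the basis $X^g$.
\end{Cor}

The theorem is proved in Section~\ref{sec:proof} and the corollaries in
Section~\ref{sec:byproducts}.

\subsection{Bilinear form}

We first evaluate $\lambda$ on indices.

\begin{Lem}[$\Lambda$-matrices]\label{lem:Lambda}
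The indices of $T_1(t),\dots,T_m(t)$ form a basis of $\Z^m$, in which $\lambda$
has the matrix $\Lambda(t)$.
\end{Lem}

\begin{proof}
This holds at $t_0$. By (C1), the indices change along an edge by one of the two
base changes that turn $\Lambda(t)$ into $\Lambda(t')$.
\end{proof}

\begin{Lem}[Euler form]\label{lem:Euler}
Let $M\oplus N$ be a rigid object of $\cU$, and let $U\subset FM$ be a submodule
of class $u$. Then $\Ext^1(U,V)=0$ for every quotient $V$ of $FN$, and
\[
\lambda(g_N,\tB u)=\langle u,d_N\rangle=\dim\Hom(U,FN).
\]
\end{Lem}

\begin{proof}
Choose a triangle $N\to T^1\to T^0\to\Sigma N$ with $T^0,T^1\in\add T$. Applying
$\Hom_\cC(T,?)\otimes_J\C Q$ gives a projective presentation
$P^1\to P^0\to FN\to0$ over $\C Q$. As $\C Q$ is hereditary, the kernel $P$ of
$P^1\to P^0$ is a summand of $P^1$. So the map
$\Hom(P^0,FM)\to\Hom(P^1,FM)$ has cokernel $\Ext^1(FN,FM)\oplus\Hom(P,FM)$. By
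Yoneda's lemma this map is $\Hom_\cC(T^0,\Sigma M)\to\Hom_\cC(T^1,\Sigma M)$,
which is onto because $\Hom_\cC(N,\Sigma M)=0$. Thus $\Ext^1(FN,FM)=0$ and
$\Hom(P,U)=0$. By symmetry $\Ext^1(FM,FN)=0$, and heredity gives $\Ext^1(U,V)=0$.
In particular $\langle u,d_N\rangle=\dim\Hom(U,FN)$.

Since $\langle P,u\rangle=0$, we have
$g_{\Sigma N}\cdot u=\langle P^0,u\rangle-\langle P^1,u\rangle=\langle d_N,u\rangle$.
Applied to $N\to0\to\Sigma N\to\Sigma N$, fact (C2) reads
$g_N=-g_{\Sigma N}-\tB d_N$. Now \eqref{eq:forms} gives
\[
\lambda(g_N,\tB u)=\langle d_N,u\rangle
-\bigl(\langle d_N,u\rangle-\langle u,d_N\rangle\bigr)=\langle u,d_N\rangle.
\qedhere
\]
\end{proof}

\section{Examples}

Two examples show what survives in the grading $\deg X^h=\lambda(g_N,h)$. They
are not used in the proof.

\subsection{Type \texorpdfstring{$A_2$}{A2}}

Take $\tQ=Q=(1\to2)$ and
$\Lambda=\tB=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Mutate
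at $1$ and then at $2$. In the second mutation $N$ stays in place and $M$ replaces
$L=T_2$, where
\[
X_L=X^{(0,1)},\quad X_N=X^{(-1,1)}+X^{(-1,0)},\quad
X_M=X^{(-1,0)}+X^{(-1,-1)}+X^{(0,-1)}.
\]
Here $\deg X^h=-h_1-h_2$. In degree $0$, the exchange relation $X_LX_M=vX_N+1$
reads
\[
X^{(0,1)}\bigl(X^{(-1,0)}+X^{(0,-1)}\bigr)=vX^{(-1,1)}+1 .
\]
The agreement of the remaining terms is automatic.

\subsection{The Kronecker quiver}

Take $Q=(1\rightrightarrows2)$ with any admissible coefficients, and let $V_r$ be
the indecomposable module of class $(r,r-1)$. For $r\ge2$ there is a mutation
with $FL=V_{r-1}$, $FM=V_{r+1}$ and $FN=V_r$. A submodule of $V_{r+1}$ of class
$u$ contributes a term to $X_M$ whose degree exceeds that of $X^{g_M}$ by
$\langle u,d_N\rangle=ru_1-(r+1)u_2$. This number vanishes only for $0$ and
$V_{r+1}$. So the other Grassmannians, such as
$\Gr_{(1,0)}V_{r+1}=\mathbb P^r$, play no part in checking the relation.

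\section{Proof of the main theorem}\label{sec:proof}

\subsection{Direct sums}

\begin{Prop}[Multiplicativity]\label{prop:mult}
If $M\oplus N\in\cU$ is rigid, then $X_MX_N=v^{\lambda(g_M,g_N)}X_{M\oplus N}$.
In particular $X_NX_M=v^{2\lambda(g_N,g_M)}X_MX_N$.
\end{Prop}

\begin{proof}
A submodule of $FM\oplus FN$ is given by its intersection $U$ with $FM$, its
image $U'$ in $FN$, and a homomorphism $U'\to FM/U$. Stratify
$\Gr_e(FM\oplus FN)$ by the classes $a$ of $U$ and $b$ of $U'$. A stratum is the
total space of the kernel of the usual map of vector bundles
\[
\bigoplus_i\Hom_\C(U'_i,(FM/U)_i)\longrightarrow
\bigoplus_{i\to j}\Hom_\C(U'_j,(FM/U)_i)
\]
over $\Gr_aFM\times\Gr_bFN$. This map is onto, since its fibrewise cokernel
$\Ext^1(U',FM/U)$ vanishes by Lemma~\ref{lem:Euler}. The stratum is therefore a
vector bundle of rank $\langle b,d_M-a\rangle$, and
\begin{equation}\label{eq:strata}
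E(\Gr_e(FM\oplus FN))=\sum_{a+b=e}v^{2\langle b,d_M-a\rangle}
E(\Gr_aFM)\,E(\Gr_bFN).
\end{equation}
If both Grassmannians are nonempty, Lemma~\ref{lem:Euler} and \eqref{eq:forms}
give
\[
\lambda(g_M+\tB a,g_N+\tB b)
=\lambda(g_M,g_N)+\langle b,d_M-a\rangle-\langle a,d_N-b\rangle .
\]
Adding $-\langle a,d_M-a\rangle-\langle b,d_N-b\rangle$, we see that the term of
$X_MX_N$ indexed by $(a,b)$ carries $v$ to the power
\[
\lambda(g_M,g_N)+2\langle b,d_M-a\rangle-\langle a+b,\,d_M+d_N-a-b\rangle .
\]
Sum over $a$ and $b$ and use \eqref{eq:strata}.
\end{proof}

\subsection{Lowest components}\label{sec:low}

Fix a rigid object $N$ of $\cU$, and grade the ring $\cT$ by
$\deg X^h=\lambda(g_N,h)$. Suppose that $M\oplus N\in\cU$ is rigid. By
Lemma~\ref{lem:Euler}, the term of \eqref{eq:XM} indexed by the class of a
submodule $U\subset FM$ has degree
\[
\lambda(g_N,g_M)+\dim\Hom(U,FN).
\]
So $X_M$ begins in degree $\lambda(g_N,g_M)$, and its component $\low X_M$ in this
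degree collects the submodules with $\Hom(U,FN)=0$. In particular,
\begin{equation}\label{eq:low}
\low X_M=X^{g_M}\qquad\text{if $FM$ embeds into a module in $\add FN$.}
\end{equation}

\begin{Lem}[Uniqueness]\label{lem:unique}
Let $Z\in\cT$ and $w\in\Z$ satisfy $X_NZ=v^{2w}ZX_N$. If the component of $Z$ of
degree $w$ is zero, then $Z=0$.
\end{Lem}

\begin{proof}
Suppose that $Z\ne0$, and let $Z_d$ be its nonzero component of least degree $d$.
By \eqref{eq:low} we have $\low X_N=X^{g_N}$, which has degree $0$. The degree $d$
part of the hypothesis is thus $X^{g_N}Z_d=v^{2w}Z_dX^{g_N}$. By the definition of
the grading, $X^{g_N}Z_d=v^{2d}Z_dX^{g_N}$. Hence $d=w$, a contradiction.
\end{proof}

\subsection{Mutation rule}

Consider an edge labeled $k$. Interchanging its ends $t$ and $t'$ interchanges
the two triangles of (C1), so we may name the ends in such a way that the index
is additive on the first triangle. Put
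\[
L=T_k(t),\qquad M=T_k(t'),\qquad N=\bigoplus_{j\ne k}T_j(t),\qquad
N_\pm=T(t)^{\beta_\pm}\in\add N .
\]

\begin{Prop}[Mutation rule]\label{prop:mutation}
We have
\[
X_LX_M=v^{\lambda(g_L,g_{N_-})}X_{N_-}+v^{\lambda(g_L,g_{N_+})}X_{N_+}.
\]
\end{Prop}

\begin{proof}
The objects $L\oplus N$, $M\oplus N$ and $N_\pm\oplus N$ are rigid, so
Section~\ref{sec:low} applies to $L$, $M$ and $N_\pm$. Write $g_j$ for the index
of $T_j(t)$.

(i) \emph{Indices.} We have $g_{N_-}=g_L+g_M$. By (C2) and the injectivity of
$\tB$, the map $FL\to FN_-$ is injective. Let $K$ be the kernel of $FM\to FN_+$
and $\kappa$ its class. Applying (C2) to the second triangle, we get
\[
\tB\kappa=g_{N_+}-g_{N_-}=\sum_ib_{ik}(t)\,g_i .
\]
By \eqref{eq:forms}, Lemma~\ref{lem:Lambda} and \eqref{eq:seed}, it follows that
\begin{equation}\label{eq:dual}
g_j\cdot\kappa=-\lambda(g_j,\tB\kappa)=-\bigl(\Lambda(t)\tB(t)\bigr)_{jk}
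=\delta_{jk}\qquad(1\le j\le m).
\end{equation}
In particular $K\ne0$ and $\lambda(g_N,\tB\kappa)=0$. Lemma~\ref{lem:Euler} then
gives $\Hom(K,FN)=0$.

(ii) \emph{Lowest components.} By \eqref{eq:low} we have $\low X_L=X^{g_L}$ and
$\low X_{N_\pm}=X^{g_{N_\pm}}$. To find $\low X_M$, let $U\subset FM$ be a
submodule of class $u$ with $\Hom(U,FN)=0$. It maps to zero in $FN_+$, so
$U\subset K$. For $j\ne k$, Lemma~\ref{lem:Euler} gives
$g_j\cdot u=-\dim\Hom(U,FT_j(t))=0$. Since the $g_j$ form a basis of $\Z^m$,
comparison with \eqref{eq:dual} shows that $u$ is the integer multiple
$(g_k\cdot u)\kappa$ of $\kappa$. Therefore $U=0$ or $U=K$.

As $\dim\Hom(U,FN)$ depends only on the class of $U\subset FM$, the variety
$\Gr_\kappa FM$ is the single point $K$. Moreover, $FM/K$ embeds into $FN_+$, so
$\langle\kappa,d_M-\kappa\rangle=\dim\Hom(K,FM/K)=0$, where the first equality uses
Lemma~\ref{lem:Euler}. We conclude that
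\[
\low X_M=X^{g_M}+X^{g_M+\tB\kappa}=X^{g_{N_-}-g_L}+X^{g_{N_+}-g_L}.
\]

(iii) \emph{Conclusion.} Let $Z$ be the difference of the two sides of the
asserted identity. By (i), the form $\lambda(g_N,?)$ takes the same value $w$ on
$g_L+g_M$, $g_{N_-}$ and $g_{N_+}$. So $X_NZ=v^{2w}ZX_N$ by
Proposition~\ref{prop:mult}. By (ii), the component of $Z$ of degree $w$ is
\[
X^{g_L}\bigl(X^{g_{N_-}-g_L}+X^{g_{N_+}-g_L}\bigr)
-v^{\lambda(g_L,g_{N_-})}X^{g_{N_-}}-v^{\lambda(g_L,g_{N_+})}X^{g_{N_+}}=0 .
\]
Lemma~\ref{lem:unique} gives $Z=0$.
\end{proof}

\subsection{End of the proof}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) \emph{Variables and monomials.} By Proposition~\ref{prop:mult} and
Lemma~\ref{lem:Lambda}, the elements $X_{T(t)^a}$, $a\in\N^m$, multiply by the
rule \eqref{eq:seed}. Hence $X_{T(t)^a}=X(t)(a)$ as soon as $X_{T_i(t)}=X_i(t)$
for all $i$ with $a_i\ne0$.

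We have $X_{T_i}=X^{\ve_i}=X_i(t_0)$. Suppose that $X_{T_i(t)}=X_i(t)$ holds for
all $i$ at one end of an edge labeled $k$. Then it holds at both ends for
$i\ne k$. So the right hand sides of \eqref{eq:exchange} and of
Proposition~\ref{prop:mutation} coincide, and $X_LX_M=X_k(t)X_k(t')$. One pair of
corresponding factors agrees by assumption, and we may cancel it in the skew
field. By induction along $\sT_n$, we obtain $X_{T(t)^a}=X(t)(a)$ for all $t$ and
all $a\in\N^m$.

(ii) \emph{The bijection.} We claim that every coefficient-free rigid object is
some $T(t)^a$ with $a\in\N^n\times\{0\}$. For a coefficient-free $M$ in which $T_i$
has multiplicity $p_i$, put
\[
\overline M=FM\oplus\bigoplus_{i\le n}\Sigma(e_i\C Q)^{p_i}\in\cC_Q .
\]
By (C3), this construction is additive, preserves indecomposability and is
injective on isomorphism classes. It preserves rigidity, by Lemma~\ref{lem:Euler}
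and because $(FM)e_i=\Ext^1_\cC(T_i,M)$. So the objects
$\bigoplus_{i\le n}\overline{T_i(t)}$ are cluster-tilting. An edge labeled $k$
replaces the $k$-th summand by a non-isomorphic one, since the triangles of (C1)
do not split. By (C4), every cluster-tilting object arises in this way, and so
every rigid object of $\cC_Q$ is some $\overline{T(t)^a}$. The claim follows.

By (i), $M\mapsto X_M$ thus maps the coefficient-free rigid objects onto the
quantum cluster monomials. Finally, the exponents occurring in $X_M$ lie in
$g_M+\tB\N^n$ and include $g_M$. As $\tB$ is injective, $X_M$ determines $g_M$,
and $g_M$ determines $M$ by (C3).
\end{proof}

\section{Proof of the by-products}\label{sec:byproducts}

\begin{proof}[Proof of Corollary~\ref{cor:F}]
If $\Gr_eFM$ is nonempty, Lemma~\ref{lem:Euler} gives
$X^{\tB e}X^{g_M}=v^{-\langle e,d_M\rangle}X^{g_M+\tB e}$. Hence
\[
X_i(t)=X_M=\Bigl(\sum_eE(\Gr_eFM)\,v^{\langle e,e\rangle}X^{\tB e}\Bigr)X^{g_M}.
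\]
Since $g_M$ is the extended $g$-vector of $X_i(t)$ \cite[Section 3]{Pl2}, this is
the factorization that characterizes the quantum $F$-polynomial, with
$y^e\mapsto X^{\tB e}$ \cite[Theorems 5.3 and 6.1]{Tran}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:even}]
Any acyclic quiver $Q$, with matrix $B$, fits our setting: take
$\tB=\binom{B}{I_n}$ and
$\Lambda=\left(\begin{smallmatrix}0&-I_n\\I_n&-B\end{smallmatrix}\right)$. By
Section~\ref{sec:end}, we have $V\cong FM$ for some $M=T(t)^a$. The proof of the
main theorem uses nothing about $E$ except (S), and $Y\mapsto E(Y)|_{v\mapsto-v}$
also satisfies (S). Both invariants, inserted in \eqref{eq:XM}, therefore give the
same element $X(t)(a)$. Comparing coefficients shows that $E(\Gr_eV)$ is even in
$v$. The variety $\Gr_eV$ is smooth and projective because $V$ is rigid \cite{CR}.
So its odd Betti numbers vanish and $E(\Gr_eV)\in\N[v^2]$. Positivity now follows
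from \eqref{eq:XM}.
\end{proof}

\end{document}
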